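\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\PerfMatch}{\mathrm{PerfMatch}}
\newcommand{\bigoh}{\mathcal{O}}

\title{Counting perfect matchings in single-crossing-minor-free graphs by splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{single-crossing} graph is one that has a plane drawing in which at most one pair of edges crosses. Curticapean (2014) counted perfect matchings in graphs excluding such a graph $H$ as a minor in time $\bigoh(n^{4})$, and in time $\bigoh(n^{1.5})$ for $H=K_{5}$ and $H=K_{3,3}$. We give a simpler proof, based on the observation that $H$ may be assumed triangle-free. A graph can then be split along any minimum separator of size at most three without creating an $H$-minor.

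A plain recursion with a single gadget runs in time $\bigoh(n^{3})$. If the separators are taken from a lean tree-decomposition (Korhonen 2025), the same recursion runs in time $\bigoh(n^{1.5})$ for every single-crossing $H$.
\end{abstract}

\section{Introduction}

A set of edges in a graph $G$ is a \emph{perfect matching} if it covers each vertex exactly once. Given edge weights $w$, we wish to compute $\PerfMatch(G)=\sum_{M}\prod_{e\in M}w(e)$, with $M$ running through the perfect matchings of $G$. Unit weights give the number of perfect matchings.

This problem is $\mathsf{\#P}$-hard \cite{Val79}, but it can be solved in polynomial time on planar graphs \cite{Kas67,TF61}, on $K_{3,3}$-minor-free graphs \cite{Lit74,Vaz89} and on $K_{5}$-minor-free graphs \cite{STW16}. Curticapean \cite{Cur14} covered all of these cases by excluding an arbitrary \emph{single-crossing} minor $H$, that is, a graph with a plane drawing that has at most one crossing. His runtime is $\bigoh(n^{4})$ in general and $\bigoh(n^{1.5})$ for $H\in\{K_{5},K_{3,3}\}$. Polynomial-time algorithms for these classes also appear in \cite{STW16,EV21}, and the tractable minor-closed classes have since been classified \cite{TW24}. We give a short proof of the following statement, which contains both bounds of \cite{Cur14}.

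\begin{thm}\label{thm:main}
Fix a single-crossing graph $H$. For edge-weighted $H$-minor-free graphs $G$ on $n$ vertices, $\PerfMatch(G)$ can be computed in time $\bigoh(n^{1.5})$.
\end{thm}

We keep the plan of \cite{Cur14,STW16}, which was used earlier for flows \cite{CE13}: evaluate a part of the graph that is attached at three vertices or fewer, and represent the result by a planar gadget. In \cite{Cur14}, this is done by computing a structural decomposition with the algorithm of \cite{DHNRT04} and then repairing it twice, to make the non-planar pieces small and to make the attachment triangles bound faces. A dynamic program with two kinds of nodes follows, with gadgets chosen from a list due to Valiant \cite{Val08}. Eppstein and Vazirani \cite{EV21} split along a maximal laminar family of small separators. Their pieces may contain $H$ as a minor, so they analyze auxiliary minors and the effect of $Y$--$\Delta$ transformations on planarity and on treewidth.

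These steps can be avoided by first subdividing the edges of $H$. Splitting then preserves the exclusion of $H$ (Lemma~\ref{lem:split}), so we can split for as long as a small separator exists. The structure theorem is only applied to the graphs that remain, and in the planar ones every triangle already bounds a face. Lemma~\ref{lem:split} is elementary and may well be folklore, but we have not seen it used for this problem. One formula replaces the list of gadgets (Lemma~\ref{lem:gadget}). It is the three-terminal case of a known way of realizing matchgate signatures, see Cai and Gorenstein \cite{CG14}.

Like \cite{Cur14}, we take the structure theorem of Robertson and Seymour \cite{RS93} and the planar algorithm as black-boxes. We also cite the textbook algorithm for bounded treewidth. These suffice for time $\bigoh(n^{3})$. To reach $\bigoh(n^{1.5})$, separators must be found faster. Where \cite{Cur14} cites one algorithm for $K_{3,3}$ \cite{Asa85} and another for $K_{5}$ \cite{RL08}, we cite a connectivity algorithm of Korhonen \cite{Kor25}. That result is substantial, but it involves neither minors nor matchings, and it serves all $H$ at once. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:proof} combines them.

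\section{Stocking the pantry}\label{sec:prelim}

Weights come from a field $\mathbb{F}$, such as $\mathbb{Q}$, and may be zero. Field operations have unit cost, and constants may depend on $H$. Graphs are simple: parallel edges are merged by adding their weights. We write $|G|$ for the number of vertices of $G$. A clique is \emph{small} if it has at most three vertices, and the empty set counts as a small clique. Two classes of graphs are known to be easy.

\begin{thm}\label{thm:easy}
$\PerfMatch(Q)$ can be computed in time $\bigoh(|Q|^{1.5})$ if $Q$ is planar \cite{Kas67,TF61,LRT79}, and in time $\bigoh(|Q|)$ if $Q$ has treewidth at most a fixed constant \cite{Bod96,CMR01}.\footnote{The planar algorithm, also used in \cite{Cur14}, evaluates Kasteleyn's Pfaffian by nested dissection; see also \cite{Yus08,CW26}. To allow arbitrary weights, eliminate two indices of the current separator at a time, with any non-zero entry between them as pivot, and pass the leftover indices to the next separator. Their non-zero entries all lead to the boundary of the current part, so they cannot outnumber this boundary unless the Pfaffian is zero. The dense blocks thus grow by a constant factor only. The global sign can be read off one perfect matching, found by \cite{MV80}.}
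\end{thm}

\subsection{Graph minors and splits}

A graph $P$ has $H$ as a \emph{minor} if it contains disjoint connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices of $H$ have adjacent branch sets. Graphs that exclude $H$ have bounded degeneracy \cite{Mad67}. Hence an $H$-minor-free graph $P$ has $\bigoh(|P|)$ small cliques, and in particular $\bigoh(|P|)$ edges.

A set $S\subseteq V(P)$ is a \emph{separator} if $P-S$ has at least two components. We call $P$ \emph{solid} if it has no separator of size at most three. A \emph{clique-sum} of two graphs identifies a clique of one with an equally large clique of the other, and may then delete edges of this clique.

\begin{thm}[Robertson and Seymour \cite{RS93}]\label{thm:rs}
For each single-crossing $H$ there is a number $c$ such that all $H$-minor-free graphs arise from planar graphs and graphs of treewidth at most $c$ by repeated clique-sums along small cliques.
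\end{thm}

If such a sum is solid, then one summand has no vertex outside the clique. The sum is then a spanning subgraph of the other summand, which is therefore solid too. By induction we obtain the only consequence that we need: \emph{a solid $H$-minor-free graph is planar or has treewidth at most $c$.}

\begin{defn}
A \emph{split} of $P$ is a partition $(A,S,B)$ of $V(P)$ with $|S|\leq3$ and no edge between $A$ and $B$, such that each of $A$ and $B$ contains a component of $P-S$ that is adjacent to every vertex of $S$. Its \emph{sides} $P_{A}$ and $P_{B}$ are the graphs $P[A\cup S]$ and $P[B\cup S]$, each with $S$ completed to a clique.
\end{defn}

The sides need not be minors of $P$. However, their triangle-free minors are.

\begin{lem}\label{lem:split}
If $H$ is triangle-free and $P$ is $H$-minor-free, then both sides of any split of $P$ are $H$-minor-free.
\end{lem}

\begin{proof}
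Suppose that $P_{A}$ has an $H$-minor. Let $F\subseteq P_{A}$ consist of a spanning tree of each branch set and one connecting edge for each edge of $H$. A triangle of $F$ meeting one, two or three branch sets would give a cycle in a tree, two edges between the same branch sets, or a triangle in $H$. So $F$ is triangle-free.

If $F$ has no edge inside $S$, then $F\subseteq P$. Otherwise it has one or two such edges, and some $s\in S$ lies on all of them. Take a component of $P[B]$ adjacent to every vertex of $S$ and contract it into $s$. The resulting minor of $P$ contains $F$. In both cases $H$ is a minor of $P$, a contradiction. The side $P_{B}$ is symmetric.
\end{proof}

The next theorem is used only to speed up the search for splits. Recall that a \emph{tree-decomposition} assigns a \emph{bag} of vertices to each node of a tree, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree.

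\begin{thm}[Korhonen \cite{Kor25}]\label{thm:lean}
For any graph $P$, one can compute in linear time a tree-decomposition in which adjacent bags share at most three vertices and every bag $X$ satisfies:
\begin{equation}
\text{if $R\subseteq X$ and $|R|\leq3$, then any $u,v\in X\setminus R$ are joined by a path in $P-R$.}\tag{$*$}\label{eq:star}
\end{equation}
\end{thm}

This is the case $k=4$ of Korhonen's algorithm for $k$-lean tree-decompositions. In these, adjacent bags share fewer than $k$ vertices, and if $X_{1},X_{2}$ are subsets of one bag, then no set of size less than $\min(k,|X_{1}|,|X_{2}|)$ meets all $X_{1}$--$X_{2}$ paths. Taking $X_{1}=R\cup\{u\}$ and $X_{2}=R\cup\{v\}$ gives \eqref{eq:star}.

\subsection{Polynomials and gadgets}

We give each vertex $v$ a variable $x_{v}$ and compute with polynomials over $\mathbb{F}$ modulo the relations $x_{v}^{2}=0$. Thus every polynomial has the form $p=\sum_{Y}p_{Y}x^{Y}$ with $x^{Y}=\prod_{v\in Y}x_{v}$. For a vertex set $U$, let $[U]p=\sum_{Y\supseteq U}p_{Y}x^{Y\setminus U}$ be the coefficient of $x^{U}$, viewed as a polynomial in the other variables. If $U\cap W=\emptyset$ and $q$ contains no variable of $U$, then
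\begin{equation}
[U\cup W](pq)=[W]\bigl(q\cdot[U]p\bigr).\label{eq:pull}
\end{equation}
The matchings of a weighted graph $Q$ are recorded by
\begin{equation}
m_{Q}=\prod_{uv\in E(Q)}\bigl(1+w(uv)x_{u}x_{v}\bigr)=\sum_{Y\subseteq V(Q)}\PerfMatch(Q[Y])\,x^{Y}.\label{eq:match}
\end{equation}

\begin{defn}
A polynomial is \emph{pure} if the degrees of its monomials all have the same parity. For $|C|\leq3$, a \emph{factor on $C$} is a pure polynomial in the variables of $C$.
\end{defn}

Products and the operations $[U]$ preserve purity. Every non-zero factor can be simulated by a graph.

\begin{lem}\label{lem:gadget}
Given a factor $f\neq0$ on $C$, we can find in constant time a scalar $\lambda$ and a weighted graph $\Gamma$, consisting of $C$ and a set $N$ of at most three new vertices, such that $f=\lambda\cdot[N]m_{\Gamma}$. The graph $\Gamma$ is a clique on $|C|$ vertices with at most one pendant edge at each vertex, and it can be drawn in a disc with $C$ on the boundary.
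\end{lem}

\begin{proof}
Choose $Z\subseteq C$ with $f_{Z}\neq0$ and put $\lambda=f_{Z}$. For $v\in Z$, create a new vertex $v'$ and a \emph{leg} $vv'$ of weight $1$. For $v\in C\setminus Z$, put $v'=v$. For each pair $\{u,v\}\subseteq C$, add the edge $u'v'$ with weight $f_{Z\triangle\{u,v\}}/\lambda$. This graph has the stated shape.

A matching that covers $N$ contains at most one edge $u'v'$, since $|C|\leq3$, and it must cover the remaining new vertices by their legs. Without such an edge, it covers $Z$ within $C$ and has weight $1$. With the edge $u'v'$, it covers $Z\triangle\{u,v\}$ within $C$ and has weight $f_{Z\triangle\{u,v\}}/\lambda$. These sets are exactly the subsets of $C$ whose size has the parity of $|Z|$. As $f$ is pure, $[N]m_{\Gamma}=f/\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Subdivide every edge of $H$ once. The new graph is single-crossing and triangle-free. It has the old graph as a minor, so $G$ excludes it as well. We may thus assume that $H$ is triangle-free.

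A \emph{task} consists of an $H$-minor-free graph $P$, a distinguished small clique $K$, and a factor $f_{C}$ on each small clique $C$ of $P$. Factors that we do not specify equal $1$ and need not be stored. The \emph{value} of the task is
\[
[V(P)\setminus K]\prod_{C}f_{C},
\]
which is a factor on $K$. By \eqref{eq:match}, $\PerfMatch(G)$ is the value of the task with $P=G$, $K=\emptyset$ and the factor $1+w(uv)x_{u}x_{v}$ on each edge $uv$. We evaluate tasks by two rules.

\begin{itemize}
\item \textbf{Splitting.} Let $(A,S,B)$ be a split of $P$ with $K\cap A=\emptyset$. Let $p$ be the product of the factors whose cliques meet $A$, and let $q$ be the product of the others. The former cliques lie in $P_{A}$ and the latter in $P_{B}$. By \eqref{eq:pull}, the value is
\[
[(B\cup S)\setminus K]\bigl(q\cdot[A]p\bigr).
\]
So we first compute $[A]p$ as the value of a task on $P_{A}$ with distinguished clique $S$. We multiply $f_{S}$ by the result, and then evaluate the task on $P_{B}$ with distinguished clique $K$. Both graphs are $H$-minor-free by Lemma~\ref{lem:split}.

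\item \textbf{Solid graphs.} Let $P$ be solid. If some factor is zero, so is the value. Otherwise apply Lemma~\ref{lem:gadget} to every factor, using fresh new vertices each time. Let $Q$ be the union of $V(P)$ and all gadgets, let $N$ be the set of all new vertices, and let $\lambda$ be the product of the scalars. Then $\prod_{C}f_{C}=\lambda\cdot[N]m_{Q}$ by \eqref{eq:pull}, so by \eqref{eq:match} the value is
\[
\lambda\sum_{Y\subseteq K}\PerfMatch\bigl(Q-(K\setminus Y)\bigr)\,x^{Y}.
\]

By Theorem~\ref{thm:rs}, $P$ is planar or has treewidth at most $c$. In the second case, each clique lies in a bag of a tree-decomposition of width at most $c$. Attaching one bag per gadget shows that $Q$ has treewidth at most $\max(c,5)$.

In the first case, fix a plane drawing of $P$. No triangle is a separator, so each triangle has a side without vertices. This side is a face, and we draw the gadget of the triangle there. The gadget of an edge is a path and takes the place of that edge. The gadget of a vertex is at most a pendant edge. Hence $Q$ is planar.

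Since $|Q|\in\bigoh(|P|)$, a planarity test and at most eight calls to Theorem~\ref{thm:easy} give the value in time $\bigoh(|P|^{1.5})$.
\end{itemize}

It remains to choose the splits.

\paragraph{Time $\bigoh(n^{3})$.}
If $P$ is not solid, let $S$ be a minimum separator. Every component of $P-S$ is adjacent to all of $S$, as its neighborhood would otherwise be a smaller separator. The clique $K$ meets at most one component. Let $A$ be a component that it misses, and let $B$ be the union of the others. Then the splitting rule applies.

To find $S$, fix any four vertices of $P$. A separator of size at most three misses one of them and separates it from some other vertex. So $\bigoh(|P|)$ flow computations, each with at most four augmenting paths, find $S$ or show that $P$ is solid. This takes time $\bigoh(|P|^{2})$. If $|P|=n\geq7$, the sizes $a,b$ of the sides satisfy $a,b\leq n-1$ and $a+b\leq n+3$. Hence $a^{3}+b^{3}\leq(n-1)^{3}+4^{3}\leq n^{3}-n^{2}$, and the runtime is $\bigoh(n^{3})$ by induction.

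\paragraph{Time $\bigoh(n^{1.5})$.}
Apply Theorem~\ref{thm:lean} to $G$. Whenever a bag is contained in an adjacent bag, contract the tree edge between them and keep the larger bag. If we now root the tree, every bag has a vertex that is missing from its parent. So there are at most $n$ bags, of total size at most $4n$.

We remove the leaves one by one. Throughout, the current task has $K=\emptyset$, and the remaining bags form a tree-decomposition of its graph $P$ that satisfies \eqref{eq:star}. If only one bag is left, then \eqref{eq:star} says that $P$ is solid. Otherwise let $X$ be a leaf bag with neighbor $X'$, and put
\[
S=X\cap X',\qquad A=X\setminus S,\qquad B=V(P)\setminus X.
\]
No edge joins $A$ and $B$. Fix $z\in A$. For each $s\in S$, property \eqref{eq:star} with $R=S\setminus\{s\}$ gives a $z$--$s$ path avoiding $S\setminus\{s\}$. So the component of $P-S$ containing $z$ is adjacent to every vertex of $S$. The same argument in the bag $X'$, with $z\in X'\setminus S$, gives such a component in $B$. Thus $(A,S,B)$ is a split.

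Consider a path of $P$ between two vertices of one side. If it visits $S$ more than once, replace the segment between its first and last visit by an edge of the clique $S$. The result is a path in that side and uses no new vertex. Hence both sides inherit \eqref{eq:star} for their bags. It follows that $P_{A}$, whose vertex set is $X$, is solid, so its task takes time $\bigoh(|X|^{1.5})$. Since $S\subseteq X'$, the other bags form a tree-decomposition of $P_{B}$, and we continue with this graph.

This step only touches the edges and factors that meet $A$ or lie within $S$. They all belong to $P_{A}$, so there are $\bigoh(|X|)$ of them, and incidence lists and search trees handle them in time $\bigoh(|X|\log n)$. The total runtime is $\bigoh\bigl(n\log n+\sum_{X}|X|^{1.5}\bigr)=\bigoh(n^{1.5})$. \qed

\section{Conclusions and future work}

Once the excluded single-crossing minor is made triangle-free, two rules suffice to compute $\PerfMatch(G)$. Apart from $\bigoh(n\log n)$ further work, the faster algorithm only evaluates planar graphs of total size $\bigoh(n)$. Faster planar algorithms therefore carry over; see \cite{CW26} for upper and lower bounds in that case. It would be interesting to find the splits in time $\bigoh(n^{1.5})$ by an argument as elementary as the one for $\bigoh(n^{3})$.

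\end{document}
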